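\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sG}{\mathsf G}
\newcommand{\sI}{\mathsf I}
\newcommand{\sT}{\mathsf T}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Criterion for Maximal Regularity]{A Criterion for Maximal Regularity of Parabolic Cauchy Problems on Uniformly Regular Riemannian Manifolds}
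\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for $\pl_t+\cA$, where $\cA$ is a system of even order $r$ with bounded coefficients on an $m$-dimensional manifold of bounded geometry. The setting is that of anisotropic Sobolev--Slobodeckii, Bessel potential, and H\"older spaces of any order $s>0$ and integrability~$q$. If the leading coefficients are Dini continuous, then maximal regularity holds if and only if $\cA$ is uniformly normally elliptic and maps the solution space into the data space. The coefficients need not be pointwise multipliers, and no smallness is assumed. For $s>(m+r)/q$ the equivalence requires no hypothesis on the coefficients beyond measurability. Whenever the data space contains unbounded functions, it fails for every modulus of continuity violating the Dini condition.
\end{abstract}

\maketitle

\section{Introduction}

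Maximal regularity theorems are a principal tool for nonlinear parabolic problems. In such applications the coefficients of the linearization depend on the unknown, so their smoothness is not at our disposal. One would therefore like to know exactly what the linear theory requires of them.

H.~Amann \cite[Theorem~1.23]{A17} proved maximal regularity of higher order for parabolic systems on uniformly regular Riemannian manifolds, assuming that the coefficients lie in sufficiently high H\"older classes. A much weaker condition is obviously necessary: the operator has to map the solution space into the space of right-hand sides. In this paper we determine for which moduli of continuity of the leading coefficients this necessary condition is sufficient. We first describe the setting.

\subsection*{Manifolds and Operators}
We assume:
\begin{itemize}
\item $(M,g)$ is a uniformly regular Riemannian manifold of dimension $m\ge1$ without boundary; equivalently, it has bounded geometry \cite{DSS}.
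\item $V$ is a bundle of tensors of fixed type over $M$ with values in a nonzero finite-dimensional complex inner product space. Its model fiber is $E$.
\item $r\ge2$ is even, $N:=m+r$, $J:=[0,1]$, and $\Omega:=\R^m\times J$.
\end{itemize}
Real bundles and other compact time intervals are reduced to this case by complexification and scaling. For $z=(x,t)\in\R^m\times\R$ we put $|z|:=\max\{|x|_\infty,|t|^{1/r}\}$.

As in \cite[Section~9]{A17}, we fix an atlas $\mathfrak K$ of charts onto $X:=(-1,1)^m$. Each patch meets a bounded number of others, the metrics $\kappa_*g$ are uniformly equivalent to the Euclidean one, and they and the transition maps are bounded in every $C^k$. We also fix open cubes $U_0\Subset U\Subset X$ and functions $\pi_\kappa$ with $\sum_\kappa\pi_\kappa^2=1$ such that the $\kappa_*\pi_\kappa$ are supported in $U_0$ and bounded in every $C^k$.

Let $\cA=\sum_{j\le r}a_j\bullet\nabla^j$ act on sections of $V$. The tensor fields $a_j$ are measurable on $M\times J$ and, to make them unique, symmetric in the indices contracted with the derivatives. In a chart,
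\[
\kappa_*\cA=\sum_{|\alpha|\le r}a^\kappa_\alpha(z)\,\pl^\alpha .
\]
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We call $\cA$ \emph{$\omega$-regular} if there is $\Lambda$ such that, for all $\kappa$ and $z,z'\in U\times J$,
\begin{equation}\label{reg}
|a_\alpha^\kappa(z)|\le\Lambda\quad(|\alpha|\le r),\qquad
|a_\alpha^\kappa(z)-a_\alpha^\kappa(z')|\le\Lambda\omega(|z-z'|)\quad(|\alpha|=r).
\end{equation}
It is \emph{uniformly normally elliptic} if there is $\varepsilon>0$ such that all eigenvalues of $\sum_{|\alpha|=r}a_\alpha^\kappa(z)(i\xi)^\alpha$ have real part at least $\varepsilon$, for all $\kappa$, $z$, and unit vectors $\xi\in\R^m$.

\subsection*{Function Spaces}
For $s>0$, the symbol $\F^s$ stands for one of the following spaces of $E$-valued functions on $\Omega$, of order $s$ in $x$ and $s/r$ in $t$:
\begin{itemize}
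\item[(B)] the Besov space $B^{s/\vec r}_{q,q}$, $1\le q\le\infty$;
\item[(H)] the Bessel potential space $H^{s/\vec r}_q$, $1<q<\infty$.
\end{itemize}
They are defined by restriction from $\R^{m+1}$, and $\|\cdot\|_{(s)}$ is their norm. The space $\F^s(V\times J)$ is defined by the $\ell_q(\mathfrak K)$-norm of $\bigl(\|\kappa_*(\pi_\kappa u)\|_{(s)}\bigr)_\kappa$. As a third choice for $\F^s(V\times J)$ we admit, with $q=\infty$,
\begin{itemize}
\item[(b)] the closure $b_\infty^{s/\vec r}(V\times J)$ of $B^{(s+1)/\vec r}_{\infty,\infty}(V\times J)$ in $B^{s/\vec r}_{\infty,\infty}(V\times J)$.
\end{itemize}
The spaces of \cite[Theorem~1.23]{A17} are included: $W_q^{s/\vec r}$ is of type (B) if $s\notin\N$ and of type (H) if $s\in r\N$, and $bc^{s/\vec r}$ is of type (b). We write $\gamma u:=u(0)$. The trace space $\gamma\F^{s+r}$ equals $B_{q,q}^{s+r(1-1/q)}(V)$ in cases (B) and (H), and $b_\infty^{s+r}(V)$ in case (b).

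If $q<\infty$, we obtain $\F^s_{\rm unif}$ by using $\ell_\infty(\mathfrak K)$ in place of $\ell_q(\mathfrak K)$. If $q=\infty$, then $\F^s_{\rm unif}:=\F^s$.

\subsection*{Parabolic Equations}
The property to be characterized is that
\begin{equation}\label{MR}
(\pl_t+\cA,\gamma)\colon\F^{s+r}(V\times J)\to\F^s(V\times J)\times\gamma\F^{s+r}
\ \text{ is an isomorphism.}
\end{equation}
Two conditions play a role:
\[
{\rm(D)}\quad\int_0^1\omega(t)\,\frac{dt}t<\infty;
\qquad\qquad
{\rm(E)}\quad s>N/q,\ \text{ or }\ s=N\text{ and }q=1 .
\]
The second one describes the range in which $\F^s\hookrightarrow L_\infty$.

\begin{thm}\label{T1}
Let $s>0$, let $\cA$ be $\omega$-regular, and assume {\rm(D)} or {\rm(E)}. Then \eqref{MR} holds if and only if $\cA$ is uniformly normally elliptic and maps $\F^{s+r}(V\times J)$ into $\F^s(V\times J)$.
\end{thm}

The assumption on $(\omega,s,q)$ cannot be weakened, on any manifold.

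\begin{thm}\label{T2}
Let $s>0$ and suppose that neither {\rm(D)} nor {\rm(E)} holds. Then there are an $\omega$-regular uniformly normally elliptic $\cA$, mapping $\F^{s+r}(V\times J)$ boundedly into $\F^s(V\times J)$, and a smooth $f$ with compact support in $M\times(0,1)$, such that
\[
(\pl_t+\cA)u=f,\qquad u(0)=0
\]
has no solution in $\F^{s+r}(V\times J)$. The principal symbol of $\cA$ is a positive multiple of the identity, and its coefficients are pointwise multipliers of $\F^s$.
\end{thm}

Above the critical order no a priori regularity is needed.

\begin{cor}\label{C}
Let $s>N/q$ and let the coefficients of $\cA$ be merely measurable. Then \eqref{MR} holds if and only if $a_j\in\F^s_{\rm unif}$ for $0\le j\le r$ and $\cA$ is uniformly normally elliptic.
\end{cor}

\begin{rem}
Amann's theorem covers $s\notin\N$ and, if $1<q<\infty$, also $s\in r\N$. It assumes $a_j\in bc^{\bar s/\vec r}$, where $\bar s>s$ for $q<\infty$ and $\bar s\ge s$ for $q=\infty$. If $kr+1<s<(k+1)r$, it requires $\bar s>(k+1)r$, which he notes is not optimal. For $s>0$ his theorem is contained in Theorem~\ref{T1}. Corollary~\ref{C} shows that in little H\"older spaces $\bar s=s$ is necessary and sufficient for every $s\notin\N$. For $s=0$ and $1<q<\infty$ any modulus suffices; this standard fact is the case $\rho=q$ of Lemma~\ref{weak}.
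\end{rem}

\begin{rem}
On $\R^m$, the sufficiency part of Corollary~\ref{C} for H\"older spaces goes back to V.A.~Solonnikov \cite{Sol,LSU}. Continuous maximal regularity on uniformly regular manifolds is due to Y.~Shao and G.~Simonett \cite{SS}.

V.~Maz'ya and T.~Shaposhnikova \cite{MS} developed an elliptic theory with multiplier coefficients, in which the local multiplier norms of the perturbations are assumed small. M.~Holst, D.~Maxwell, and G.~Tsogtgerel \cite{HMT} prove elliptic regularity for leading coefficients in Sobolev-type spaces which embed into H\"older spaces. C.~Yuan \cite{Y} treats scalar parabolic equations with $m=1$, $r=q=2$, and spatial order $s<1/2$, assuming that the high frequencies of the coefficient are small in a critical norm. For $s=0$, H.~Dong and D.~Kim \cite{DK} allow BMO coefficients.

These papers give sufficient conditions. Some of them admit discontinuous leading or unbounded lower order coefficients, which Theorem~\ref{T1} does not.
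\end{rem}

Maz'ya and Shaposhnikova \cite[Chapter~10]{MS} observed that a differential operator can be bounded between Sobolev spaces although its coefficients are not multipliers. This also occurs here, and it is the main difficulty in Theorem~\ref{T1}.

\begin{exa}
Let $M=\R^m$, $q=2$, and $s=r/2$. If $u\in\F^{s+r}$, then $(-\Delta)^{r/2}u$ lies in $\F^s\cap C(J,L_2)$ by the trace theorem. Hence $a(t)(-\Delta)^{r/2}$ maps $\F^{s+r}$ into $\F^s$ for every bounded $a\in W_2^{1/2}(J)$. The H\"older continuous function
\[
g_\theta(t):=t^{1/2}\bigl(\log(e/t)\bigr)^{-\theta}\sin(1/t),\qquad\theta>0,
\]
belongs to $W_2^{1/2}(J)$ exactly if $\theta>1/2$. Thus Theorem~\ref{T1} applies to $a:=2+g_{2/3}$. But $a$ is not a multiplier of $\F^s$, since $(\log(e/t))^{1/3}$ lies in $W_2^{1/2}(J)$ and $g_{1/3}$ does not.
\end{exa}

\begin{rem}
The Dini condition is a familiar threshold for $L_\infty$ and $L_1$ estimates of the highest derivatives; see \cite{DKs,EM,JMV}. Our theorems show that it also governs all spaces $\F^s$ of positive order outside the range (E).
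\end{rem}

Section~\ref{sA} contains the facts on function spaces which we use. The regularity proof follows S.~Campanato's method of polynomial approximation \cite{Cam}. It leaves an error term resembling a paraproduct in the sense of J.-M.~Bony \cite{Bo}, which is bounded but in general not small. Moreover, the coefficients in it cannot be replaced by their absolute values. We therefore keep track of families of vectors instead of their lengths, an idea akin to the convex body domination of \cite{NPTV}. By an elementary lemma in Section~\ref{sW}, each iteration of the error term removes one dimension from these families. In Section~\ref{sB} this leads, after finitely many iterations, to a Gronwall inequality over the scales.

Sections \ref{sF} and \ref{sL} give local regularity and global solvability. Section~\ref{sC} contains the counterexample, and the main theorems are proved in Section~\ref{sT}.

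\section{Atoms and Oscillations}\label{sA}

Up to Section~\ref{sC} we consider cases (B) and (H). We put $p:=q$ in the first and $p:=2$ in the second. We fix a sufficiently large integer $K_0>s$ and a number $\rho\in(1,\infty)$ with $N(1-1/\rho)<s$, and set
\[
K_1:=K_0+r,\qquad K:=K_1+K_0 .
\]
The degree of $\nu=(\alpha,i)\in\N^m\times\N$ is $|\nu|:=|\alpha|+ri$, and $\pl^\nu:=\pl^\alpha\pl_t^i$. By $\mathcal P_k$ we mean the polynomials of degree less than $k$ in this sense.

For $j\in\N$, the \emph{generation} $\cD_j$ consists of the boxes
\[
2^{-j}\bigl(k+[0,1)^m\bigr)\times2^{-jr}\bigl(l+[0,1)\bigr),\qquad(k,l)\in\mathbb Z^m\times\mathbb Z .
\]
For $Q\in\cD_j$ we write $j_Q:=j$ and $\ell_Q:=2^{-j}$, so $|Q|=\ell_Q^N$. Its center is $z_Q$, and $Q^l$ is its ancestor in $\cD_l$ for $l\le j$. The open concentric box with $\lambda$ times the edge lengths is $\lambda Q$. We write $R\sim Q$ if the boxes have the same generation and their closures meet.

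For a sequence $\phi=(\phi_Q)$ we set $\phi_j:=\sum_{Q\in\cD_j}|\phi_Q|1_Q$ and
\[
\|\phi\|:=\bigl\|\,\|(2^{js}\phi_j)_j\|_{\ell_p}\bigr\|_{L_q(\R^{m+1})},\qquad
\bar\phi_Q:=\sum_{R\sim Q}|\phi_R| .
\]
Sequences given on a subfamily of boxes are extended by zero. The restrictions to the generations $<n$, $\le n$, and $=n$ are $\phi_{<n}$, $\phi_{\le n}$, and $\phi_{=n}$. An \emph{atom} is a smooth function $\sa_Q$, supported in $\frac54Q$, with $|\pl^\nu\sa_Q|\le\ell_Q^{-|\nu|}$ for $|\nu|\le K+2r$.

We use the following known results.

\smallskip
(F1) $f\in\F^s$ iff $f=\sum\phi_Q\sa_Q$ on $\Omega$ with atoms $\sa_Q$ and $\|\phi\|<\infty$, and the infimum of $\|\phi\|$ is an equivalent norm. The same holds for $\F^{s+r}$ and the sums $\sum\phi_Q\ell_Q^r\sa_Q$. See \cite{Fa} and \cite[Chapter~5]{Tr}; no moment conditions occur since $s>0$ and $p,q\ge1$.

(F2) Let $\mathsf M_j\psi(z)$ be the mean of $|\psi|$ over $\{z':|z'-z|<10\cdot2^{-j}\}$. Then $(\psi_l)\mapsto(\mathsf M_{j(l)}\psi_l)$ is bounded on $L_q(\ell_p)$, uniformly in the choice of the $j(l)$. This is Young's inequality if $p=q$, and the Fefferman--Stein inequality \cite{FS}, applied in each variable, otherwise. Consequently $\|\bar\phi\|\le c\|\phi\|$, and replacing $1_Q$ by $1_{Q\setminus\frac12Q}$ gives an equivalent sequence norm.

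(F3) The spaces $\F^s$ decrease with $s$, and $\pl^\nu$ maps $\F^{s+|\nu|}$ boundedly into $\F^s$. If $s>N/q$, then $\F^s$ embeds into a H\"older space. Moreover,
\begin{equation}\label{prod}
\|bf\|_{(s)}\le c\bigl(\|b\|_\infty\|f\|_{(s)}+\|b\|_{(s)}\|f\|_\infty\bigr),
\end{equation}
and, for $s<k\in r\N$,
\begin{equation}\label{int}
\|f\|_{(s)}\le c\|f\|_q^{1-\frac sk}\Bigl(\sum_{|\nu|\le k}\|\pl^\nu f\|_q\Bigr)^{\frac sk},\qquad
\|\nabla_xf\|_q\le c\|f\|_q^{1-\frac1{s+r}}\|f\|_{(s+r)}^{\frac1{s+r}} .
\end{equation}
See \cite[Chapter~VII]{A19} and the paraproduct estimates in \cite{Jo}.

(F4) For $\chi\in C_c^\infty(X)$, the maps $u\mapsto(\chi\kappa_*u)_\kappa$ and $(w_\kappa)\mapsto\sum_\kappa\kappa^*(\chi w_\kappa)$ are bounded between $\F^s(V\times J)$ and $\ell_q(\mathfrak K,\F^s)$. In all three cases, $\gamma$ is a retraction from $\F^{s+r}(V\times J)$ onto $\gamma\F^{s+r}$. See \cite{A12}, \cite[Chapter~VIII]{A19}, and \cite{A25}.

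\smallskip
For a dyadic box $Q\subset\Omega$ we put $Q^*:=3Q\cap\Omega$ and
\[
|f|_Q:=\Bigl(\frac1{|Q^*|}\int_{Q^*}|f|^\rho\Bigr)^{1/\rho},\qquad
\osc_Q^kf:=\min_{P\in\mathcal P_k}|f-P|_Q .
\]
Let $\cT_Q^kf\in\mathcal P_k$ be the Taylor polynomial of $f$ at $z_Q$. Expanding first in $t$ and then in $x$, we get
\begin{equation}\label{taylor}
\sup_{Q^*}|f-\cT_Q^kf|\le c\sum_{k\le|\nu|<k+r}\ell_Q^{|\nu|}\sup_{Q^*}|\pl^\nu f| .
\end{equation}

\begin{lem}\label{approx}
Let $k\ge K_0$ and $f=\sum\phi_R\sa_R$, where the bounds for the atoms are assumed for $|\nu|\le k+r$. Put $f_{<j}:=\sum_{j_R<j}\phi_R\sa_R$. Then
\[
\bigl\|\bigl(|f-\cT_Q^kf_{<j_Q}|_Q\bigr)_{Q\subset\Omega}\bigr\|\le c\|\phi\| .
\]
\end{lem}

\begin{proof}
Let $z\in Q\in\cD_j$. By \eqref{taylor}, a generation $l<j$ contributes at most $c2^{(l-j)k}\mathsf M_l\phi_l(z)$. A generation $l\ge j$ contributes at most
\[
c\Bigl(2^{(j-l)N}\sum|\phi_R|^\rho\Bigr)^{1/\rho}\le c2^{(j-l)N/\rho}\sum|\phi_R|
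\le c2^{(l-j)N(1-1/\rho)}\mathsf M_j\phi_l(z),
\]
where we sum over those $R\in\cD_l$ for which $\frac54R$ meets $Q^*$. Hence, with some $\delta>0$,
\[
2^{js}|f-\cT_Q^kf_{<j}|_Q\le c\sum_l2^{-\delta|j-l|}\,\mathsf M_{\min\{j,l\}}(2^{ls}\phi_l)(z).
\]
Now apply (F2) for each value of $j-l$.
\end{proof}

Together with (F1) this gives, for $k\ge K_0$,
\begin{equation}\label{osc}
\|(\osc_Q^kf)_{Q\subset\Omega}\|+\|f\|_{L_\rho(X\times J)}\le c\|f\|_{(s)} .
\end{equation}
The second term is estimated by means of the boxes of generation $0$.

\section{Widths}\label{sW}

Let $H$ be a complex Hilbert space of finite dimension $D$. For a finite family $\bv=(v_k)$ in $H$, a seminorm $B$ on $H$, and $0\le i\le D$, we set
\[
B(\bv):=\sum_kB(v_k),\qquad\delta_i(\bv):=\min_{\dim S=i}\sum_k\dist(v_k,S),
\]
where $S$ runs through linear subspaces. Concatenation of families is denoted by $\cup$, and a vector is regarded as a family with one member. Clearly $\delta_i$ is positively homogeneous, and
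\begin{equation}\label{super}
\delta_0(h)=|h|,\qquad\delta_D=0,\qquad\delta_i(\bv)+\delta_i(\bv')\le\delta_i(\bv\cup\bv').
\end{equation}

\begin{lem}\label{width}
Suppose $B\le\beta|\cdot|$, $i<D$, and $|h|\le\delta_i(\bv)$. Then
\[
B(h)\le B(\bv)+3\beta\,\delta_{i+1}(\bv\cup h).
\]
\end{lem}

\begin{proof}
Let $S$ realize $\delta:=\delta_{i+1}(\bv\cup h)$, and let $P$ be the orthogonal projection onto $S$. Choose a unit vector $e\in S$ at which $B$ is maximal, and put $\mu:=B(e)\le\beta$. By the Hahn--Banach theorem there is a linear form on $S$ which is dominated by $B$ and equals $\mu$ at $e$. Its norm is at most $\mu$, so it is $\mu(\cdot\,|\,e)$.

Since $S\cap e^\perp$ has dimension $i$,
\[
|h|\le\sum_k\dist(v_k,S\cap e^\perp)\le\sum_k|(Pv_k\,|\,e)|+\delta .
\]
Thus $\mu|h|\le\sum_kB(Pv_k)+\beta\delta\le B(\bv)+2\beta\delta$. Finally, $B(h)\le B(Ph)+\beta\delta\le\mu|h|+\beta\delta$.
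\end{proof}

\section{The Basic Estimate}\label{sB}

In this section and the next we suppose:
\begin{itemize}
\item $A=\sum_{|\alpha|\le r}a_\alpha\pl^\alpha$ satisfies \eqref{reg} on $U\times J$, and (D) or (E) holds.
\item $\|Aw\|_{(s)}\le\Lambda\|w\|_{(s+r)}$ for $w\in C_c^\infty(U\times J,E)$.
\end{itemize}
Given $j_0\in\N$, we put $\eta:=\omega(2^{-j_0})+2^{-j_0}$ and
\[
\cQ:=\{\,Q\subset\Omega:\ j_Q\ge j_0,\ Q^*\cap(U_0\times J)\ne\emptyset\,\},\qquad\cQ_j:=\cQ\cap\cD_j .
\]
We take $j_0$ so large that $4Q\cap\Omega\subset U\times J$ for $Q\in\cQ$. Each $\cQ_j$ is finite, and $Q\in\cQ$ implies $Q^l\in\cQ$ for $j_0\le l\le j_Q$. Sums over generations start at $j_0$. \emph{The constants in this section do not depend on $j_0$.}

For $Q\in\cQ$ we set
\[
b_Q^\alpha:=\osc_Q^{K_1}a_\alpha,\qquad b_Q:=\sum_{|\alpha|=r}b_Q^\alpha,\qquad\beta_j:=\max_{Q\in\cQ_j}b_Q .
\]
The letter $\beta$ also denotes the sequence $(\beta_{j_Q})_{Q\in\cQ}$. Testing $A$ on truncated polynomials, as in \cite[Chapter~10]{MS}, controls the individual coefficients on one scale at a time.

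\begin{lem}\label{test}
For $|\alpha|\le r$, $l\ge j_0$, and every sequence $\phi$,
\begin{equation}\label{one}
\bigl\|(b_Q^\alpha\phi_{Q^l})_{Q\in\cQ,\,j_Q\ge l}\bigr\|\le c\,2^{l(r-|\alpha|)}\|\phi_{=l}\| .
\end{equation}
Furthermore, $\sum_j\beta_j\le c$.
\end{lem}

\begin{proof}
Let $R\in\cQ_l$ have center $(x_R,t_R)$, and put $y:=x-x_R$. For a unit vector $e\in E$,
\begin{equation}\label{coef}
\alpha!\,a_\alpha e=\sum_{\alpha'\le\alpha}\binom\alpha{\alpha'}(-y)^{\alpha-\alpha'}A(y^{\alpha'}e).
\end{equation}
Let $\chi_R$ be a standard cut-off function, supported in $4R$ and equal to $1$ on $3R$. By (F1), $w:=\chi_Ry^{\alpha'}e$ satisfies $\|w\|_{(s+r)}\le c2^{l(s+r-|\alpha'|)}|R|^{1/q}$. For $Q\subset R$,
\[
\osc_Q^{K_1}(y^{\alpha-\alpha'}Aw)\le c2^{-l|\alpha-\alpha'|}\osc_Q^{K_0}Aw .
\]
Hence \eqref{osc} yields $\|(b_Q^\alpha)_{Q\subset R}\|\le c2^{l(s+r-|\alpha|)}|R|^{1/q}$. Multiplying by $|\phi_R|$ and taking the $\ell_q$-norm over the disjoint boxes $R$, we get \eqref{one}.

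If (D) holds, the last claim follows from $\beta_j\le c\,\omega(2^{-j})$. Suppose (E) holds. Using \eqref{one} with $l$ equal to the smallest permitted value of $j_0$, we find $\|b\|\le c$. This gives $\beta_j\le c2^{-j(s-N/q)}$, which suffices if $s>N/q$. If $s=N$ and $q=1$, then $\sum_j\beta_j\le\sum_Qb_Q=\|b\|$.
\end{proof}

Now let atoms $\sa_R$, $R\in\cQ$, be given. For $\phi\ge0$ and $Q\in\cQ$ we define
\begin{gather*}
w_j[\phi]:=\sum_{R\in\cQ,\ j_R<j}\phi_R\ell_R^r\sa_R,\qquad p_Q[\phi]:=\cT_Q^{K+r}w_{j_Q}[\phi],\\
(\sT\phi)_Q:=\osc_Q^K\bigl(Ap_Q[\phi]\bigr),\qquad(\sG\phi)_Q:=\sum_{l\le j_Q}2^{(l-j_Q)K_0}\phi_{Q^l}.
\end{gather*}

\begin{pro}\label{key}
Let $c_0$ be given. If $j_0$ is sufficiently large, independently of the atoms, then all nonnegative sequences $d$ and $g$ on $\cQ$ with
\begin{equation}\label{hyp}
d\le c_0\sG\sT d+g
\end{equation}
satisfy $\|d\|\le c\|g\|$.
\end{pro}

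\begin{proof}
(1) \emph{Negligible sequences.} Since $K_0>s$, the map $\sG$ is bounded. If $\phi$ has finite support and $w:=w_\infty[\phi]$, then
\[
(\sT\phi)_Q\le\osc_Q^KAw+c\sum_{|\alpha|\le r}\bigl|\pl^\alpha w-\cT_Q^{K+r-|\alpha|}\pl^\alpha w_{j_Q}[\phi]\bigr|_Q .
\]
Thus (F1), \eqref{osc}, and Lemma~\ref{approx} give
\begin{equation}\label{Tb}
\|\sT\phi\|\le c\|\phi\| .
\end{equation}
The maps $\sT$ and $\sG$ are subadditive, and their values on the generations $\le n$ depend only on $\phi_{\le n}$. We set
\[
\sigma_n:=\|d_{\le n}\|<\infty,\qquad\tilde\beta_l:=2^{-l}+\sum_{k\ge l}2^{l-k}\beta_k .
\]
Then $\beta_l\le\tilde\beta_l$ and $\sum_l\tilde\beta_l\le c$. A sequence $\psi\ge0$ is called \emph{negligible} if
\[
\|\psi_{\le n}\|\le c\Bigl(\|g\|+\eta\sigma_n+\sum_{l<n}\tilde\beta_l\sigma_l\Bigr),\qquad n\ge j_0 .
\]
This property is preserved by sums, by $\sT$, and by $\sG$. We write $\phi\preceq\psi$ if $(\phi-\psi)^+$ is negligible.

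It suffices to prove that $d$ is negligible. Indeed, for large $j_0$ the term $c\eta\sigma_n$ can then be absorbed, and the discrete Gronwall lemma gives $\sigma_n\le c\|g\|$ for all $n$.

\smallskip
(2) \emph{Expansion of $\sT$.} Let $H$ be the space of all $h=(h_\alpha)_{|\alpha|=r}$ with $h_\alpha\in E$, and let $D:=\dim H$. For $Q\in\cQ_j$ we put
\[
h_Q[\phi]:=\bigl(\pl^\alpha w_j[\phi](z_Q)\bigr)_{|\alpha|=r},\qquad
B_Q(h):=\osc_Q^K\sum_{|\alpha|=r}a_\alpha h_\alpha ,
\]
as well as
\[
(\sI_i\phi)_Q:=\sum_{l<j}2^{-li}\bar\phi_{Q^l},\qquad
(\sY\phi)_Q:=\sum_{l<j}2^{l-j}\bar\phi_{Q^l},\qquad
\sZ\phi:=\sum_{|\alpha|<r}b^\alpha\,\sI_{r-|\alpha|}\phi .
\]
Then $B_Q$ is a seminorm with $B_Q\le b_Q|\cdot|$. Only boxes $R\sim Q^l$ of generation $l$ contribute to $w_j[\phi]$ near $z_Q$, and $R\sim R'$ implies the same relation for their ancestors. Hence
\begin{equation}\label{I}
|h[\phi]|+\sY\phi\le c\,\sI_0\phi,\qquad\sI_i\sG\phi\le c\,\sI_i\phi\quad(0\le i\le r).
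\end{equation}

We claim that
\begin{equation}\label{exp}
\bigl|\sT\phi-B(h[\phi])\bigr|\le c\bigl(b\,\sY\phi+\sZ\phi+\eta\,\sG\bar\phi\bigr).
\end{equation}
To see this, write $\pl^\alpha p_Q[\phi]=\sum_{|\nu|<K+r-|\alpha|}(z-z_Q)^\nu c_{\alpha\nu}$. Then
\[
2^{-j|\nu|}|c_{\alpha\nu}|\le\sum_{l<j}2^{-l(r-|\alpha|)}2^{(l-j)|\nu|}\bar\phi_{Q^l}.
\]
The terms of $Ap_Q[\phi]$ with $|\alpha|=r$ and $\nu=0$ produce $B_Q(h_Q[\phi])$. If $|\nu|\le K_0$, then $\osc_Q^K\bigl((z-z_Q)^\nu a_\alpha\bigr)\le c2^{-j|\nu|}b_Q^\alpha$. So the other terms with $|\nu|\le K_0$ are bounded by $c(b\sY\phi+\sZ\phi)$. If $|\nu|>K_0$ and $|\alpha|=r$, we may replace $a_\alpha$ by $a_\alpha-a_\alpha(z_Q)$, which is at most $c\eta$ on $Q^*$. If $|\nu|>K_0$ and $|\alpha|<r$, we use $2^{-l(r-|\alpha|)}\le\eta$. This proves \eqref{exp}.

\smallskip
(3) \emph{The terms $\sZ$ and $\sY$.} By \eqref{I} and \eqref{exp}, $\sT d\preceq c(\beta\sI_0d+\sI_1d)$. In view of \eqref{hyp}, the sequence
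\[
d':=\min\bigl\{d,\ c\,\sG(\beta\sI_0d+\sI_1d)\bigr\},
\]
with a suitable $c$, differs from $d$ by a negligible one. Let $1\le i\le r$, $n\ge j_0$, and $n':=\min\{n,j_Q\}$. Then \eqref{I} implies
\[
\bigl(\sI_i(d'_{<n})\bigr)_Q\le c\sum_{l<k<n'}2^{-ki}(\beta_k+2^{-l})\,\bar{\bar d}_{Q^l}
\le c\sum_{l<n'}2^{-li}\tilde\beta_l\,\bar{\bar d}_{Q^l}.
\]
Applying \eqref{one} for each $l$, we obtain
\begin{equation}\label{Z}
\|\sZ(d'_{<n})\|\le c\sum_{l<n}\tilde\beta_l\sigma_l\le c\sigma_n .
\end{equation}
In particular, $\sZ d'$ is negligible. Therefore \eqref{exp} yields
\begin{equation}\label{red}
\sT\phi\preceq B(h[\phi])+c\,b\,\sY\phi,\qquad0\le\phi\le d' .
\end{equation}

Suppose that, in addition, $\phi\le c\,\sG(\beta\sY d)$. Then
\[
(\sI_0\phi)_Q\le c\sum_{l<k<j_Q}\beta_k2^{l-k}\,\bar{\bar d}_{Q^l}\le c\sum_{l<j_Q}\tilde\beta_l\,\bar{\bar d}_{Q^l},
\]
so $b\,\sI_0\phi$ is negligible by \eqref{one}. From \eqref{I} and \eqref{red} we conclude that
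\begin{equation}\label{Y}
\sT\phi\text{ is negligible if }\ 0\le\phi\le\min\{d',\,c\,\sG(\beta\sY d)\}.
\end{equation}

\smallskip
(4) \emph{Admissible fields.} A \emph{field} $\bv$ assigns a finite family $\bv_R$ in $H$ to each $R\in\cQ$. It is \emph{admissible} if, for all $\lambda\ge2$ and $k\ge j_0$,
\begin{equation}\label{adm}
\Bigl\|\Bigl(\sum_{R\in\cQ_k,\ |z_R-z_Q|\le\lambda2^{-k}}B_Q(\bv_R)\Bigr)_{Q\in\cQ,\ j_Q>k}\Bigr\|\le c(\lambda)\,\sigma_k .
\end{equation}
Constant multiples and concatenations of admissible fields are admissible. We set
\[
(\Sigma\bv)_Q:=\bigcup_{l<j_Q}\ \bigcup_{R\in\cQ,\ R\sim Q^l}\beta_l\bv_R .
\]
If $\bv$ is admissible, then $B(\Sigma\bv)$ is negligible, by the triangle inequality in $l$. Moreover, $\Sigma\bv$ is admissible. In fact, the sum in \eqref{adm} has at most $c(\lambda)$ terms, and $R'\sim R^l$ implies $|z_{R'}-z_Q|\le(\lambda+2)2^{-l}$ for each of them. So the left side of \eqref{adm} for $\Sigma\bv$ is at most $c(\lambda)\sum_{l<k}\beta_l\sigma_l$.

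Next we show that \emph{$h[\phi]$ is admissible if $0\le\phi\le d'$}. Fix $k$ and put $\phi':=\phi_{<k}$. For $Q$ and $R$ as in \eqref{adm}, the vectors $h_R[\phi]$ and $h_Q[\phi']$ are the values at $z_R$ and $z_Q$ of the same function $(\pl^\alpha w_k[\phi])_{|\alpha|=r}$. The bounds for the atoms give
\[
|h_R[\phi]-h_Q[\phi']|+(\sY\phi')_Q\le c\lambda\bigl((\sY d)_R+(\sY d)_{Q^k}\bigr).
\]
We now use \eqref{exp} to estimate $B(h[\phi'])$ by $\sT\phi'$ and find
\[
B_Q(h_R[\phi])\le\bigl(\sT\phi'+c\,\sZ\phi'+c\eta\,\sG\overline{\phi'}\bigr)_Q
+c\lambda\,b_Q\sum_{l<k}2^{l-k}(\bar d_{R^l}+\bar d_{Q^l}).
\]
The first term has norm at most $c\sigma_k$, by \eqref{Tb} and \eqref{Z}. In the second, $\bar d_{R^l}$ is dominated by the value at $Q^l$ of the sequence obtained from $d$ by applying the bar operation $c(\lambda)$ times. By \eqref{one}, that term has norm at most $c(\lambda)\sum_{l<k}2^{l-k}\sigma_l\le c(\lambda)\sigma_k$. This proves \eqref{adm}.

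\smallskip
(5) \emph{Reduction of the dimension.} We claim that for each $i\in\{0,\dots,D\}$ there is an admissible field $\bv$ with
\begin{equation}\label{ind}
\sT d\preceq\beta\,\delta_i(\bv)+c\beta\,\sY d .
\end{equation}
For $i=0$ we take $\bv:=h[d']$ and use $\sT d\preceq\sT d'$ and \eqref{red}.

Assume \eqref{ind} for some $i$. By \eqref{hyp},
\[
d'\le d\preceq c\,\sG\bigl(\beta\delta_i(\bv)\bigr)+c\,\sG(\beta\sY d).
\]
Hence $d'$ is a sum of three nonnegative sequences. The first, called $\phi$, is at most $c\,\sG(\beta\delta_i(\bv))$, the second is at most $c\,\sG(\beta\sY d)$, and the third is negligible. By \eqref{Y},
\begin{equation}\label{last}
\sT d\preceq\sT\phi .
\end{equation}

Let $i<D$. From \eqref{I} and \eqref{super} we get
\[
|h_Q[\phi]|\le c\sum_{l<j_Q}\beta_l\sum_{R\in\cQ,\ R\sim Q^l}\delta_i(\bv_R)\le\delta_i(\bv'_Q),
\qquad\bv':=c\,\Sigma\bv .
\]
Thus Lemma~\ref{width} gives
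\[
B(h[\phi])\le B(\bv')+3\beta\,\delta_{i+1}\bigl(\bv'\cup h[\phi]\bigr).
\]
By step (4), $B(\bv')$ is negligible and $3(\bv'\cup h[\phi])$ is admissible. Together with \eqref{last} and \eqref{red}, this proves \eqref{ind} for $i+1$.

For $i=D$ we have $\delta_D=0$, hence $\phi=0$. Then $\sT d$ is negligible by \eqref{last}, and so is $d$ by \eqref{hyp}.
\end{proof}

\section{The Flat Case}\label{sF}

Let $W(O)$ be the space of all $u$ with $\pl^\nu u\in L_\rho(O)$ for $|\nu|\le r$. We need two classical facts.

\smallskip
(P1) Let $A'$ be uniformly normally elliptic and satisfy \eqref{reg} on $\R^m\times[0,T]$, where $T\le3$ and $\omega$ is any modulus. Then $\pl_t+A'$ is an isomorphism from $\{u\in W(\R^m\times(0,T)):u(0)=0\}$ onto $L_\rho$. The bound for its inverse depends on $A'$ only through $\varepsilon$, $\Lambda$, and $\omega$, and not on $T$. See \cite{Sol}, \cite[Chapter~VII]{LSU}, and \cite{DHP}.

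(P2) Let $A_0$ be such an operator with constant coefficients and without lower order terms. Then $\pl_t+A_0$ has a fundamental solution $\Gamma$ which vanishes for $t<0$ and is smooth off the origin. On compact sets not containing $0$, its derivatives are bounded in terms of $\varepsilon$ and $\Lambda$. See \cite[Chapter~9]{Fr}.

\smallskip
We put $[u]_Q:=\sum_{|\nu|\le r}\ell_Q^{|\nu|-r}|\pl^\nu u|_Q$.

\begin{lem}\label{decay}
Let $A_0$ be as in {\rm(P2)} and $L_0:=\pl_t+A_0$. Let $Q\subset R\subset\Omega$ be dyadic boxes with $\theta:=\ell_Q/\ell_R\le1/4$. Suppose $u\in W(R^*)$, with $u(0)=0$ if $R$ touches $\{t=0\}$. Then, for every $P\in\mathcal P_{K+r}$,
\[
\min_{P'\in\mathcal P_{K+r}}[u-P']_Q\le c\,\theta^K[u-P]_R+c\,\theta^{-N-r}\osc_R^KL_0u .
\]
\end{lem}

\begin{proof}
After a parabolic dilation, $\ell_R=1$. Let $t_0$ be the initial time of $R^*$, let $P_0\in\mathcal P_K$ realize $o:=\osc_R^KL_0u$, and let $\mathsf J$ denote integration in time from $t_0$. The finite sum $P_1:=\sum_{n\ge0}(-\mathsf JA_0)^n\mathsf JP_0$ lies in $\mathcal P_{K+r}$ and satisfies $L_0P_1=P_0$ and $P_1(t_0)=0$. By (P1) there is $w$ with $L_0w=L_0u-P_0$ on $R^*$, $w(t_0)=0$, and $[w]_R\le c\,o$. We set
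\[
v:=u-w-P_1,\qquad v_1:=u-w-P .
\]

If $R$ touches $\{t=0\}$, then $v(0)=0$, and we extend $v$ and $v_1$ by zero to $-1<t<0$. In either case $L_0v=0$ in a box whose bottom and lateral boundary have distance at least $1/2$ from $Q^*$. At each time, $v-v_1$ is a polynomial in $x$ of degree less than $K+r$. So, for $\nu=(\alpha,i)$ with $|\nu|\ge K+r$,
\[
\pl^\nu v=(-A_0)^i\pl^\alpha v=(-A_0)^i\pl^\alpha v_1
\]
in the sense of distributions in this box.

Let $\chi$ vanish near the bottom and the lateral boundary and equal $1$ within a fixed positive distance of $Q^*$. On $Q^*$ we have $\pl^\nu v=\Gamma*\bigl([L_0,\chi]\pl^\nu v\bigr)$, where only earlier times enter. Moving all derivatives onto $\Gamma$ and $\chi$, we get from (P2)
\[
\sup_{Q^*}|\pl^\nu v|\le c(\nu)\|v_1\|_{L_1(R^*)}\le c(\nu)\bigl([u-P]_R+o\bigr).
\]
Hence $[v-\cT_Q^{K+r}v]_Q\le c\theta^K([u-P]_R+o)$ by \eqref{taylor}. Since $[w]_Q\le c\theta^{-N-r}[w]_R$, we can take $P':=P_1+\cT_Q^{K+r}v$.
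\end{proof}

\begin{thm}\label{local}
Let $A$ be as in Section~\ref{sB} and uniformly normally elliptic. Suppose $f\in\F^s$, $u\in W(U\times J)$, $u(0)=0$, and $(\pl_t+A)u=f$ on $U\times J$. Then $u$ agrees on $U_0\times J$ with some $w\in\F^{s+r}$ satisfying
\[
\|w\|_{(s+r)}\le c\bigl(\|f\|_{(s)}+\|u\|_{W(U\times J)}\bigr).
\]
The constant depends on $A$ only through $\varepsilon$, $\Lambda$, and $\omega$.
\end{thm}

\begin{proof}
(1) All boxes in this proof lie in $\Omega$. If $j_Q>j_0$ and $Q^*\subset U\times J$, let $P_Q\in\mathcal P_{K+r}$ minimize $[u-P]_Q$. Otherwise put $P_Q:=0$. We set $e_Q:=[u-P_Q]_Q$ whenever $Q^*\subset U\times J$.

For each $j$ we choose a partition of unity $(\varphi_Q)_{Q\in\cD_j}$ on $\Omega$ such that the $\varphi_Q/c$ are atoms. We put $u_j:=\sum_{Q\in\cD_j}\varphi_QP_Q$. Then $u_{j_0}=0$, and on $\Omega$
\[
u_{j+1}-u_j=\sum_{R\in\cD_j}u_R,\qquad u_R:=\varphi_R\sum_{Q\in\cD_{j+1}}\varphi_Q(P_Q-P_R).
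\]
If $R\in\cQ_j$, $Q\in\cD_{j+1}$, and $\varphi_Q\varphi_R\ne0$, then $Q^*\subset R^*$. Hence
\begin{equation}\label{child}
e_Q\le[u-P_R]_Q\le c\,e_R,\qquad[P_Q-P_R]_Q\le c\,e_R .
\end{equation}
By the equivalence of norms on $\mathcal P_{K+r}$, we can therefore write $u_R=d_R\ell_R^r\sa_R$ for $R\in\cQ$. Here $\sa_R$ is an atom and $d_R:=c_1e_R$, with $c_1$ independent of $j_0$.

If $\frac54R$ meets $U_0\times J$ and $j_R\ge j_0$, then $R\in\cQ$. The same is true if $\frac54R$ contains the center of some $Q\in\cQ$ with $j_Q>j_R\ge j_0$, because then $Q^*\subset R^*$. Since $u_j=P_Q$ near $z_Q$ for $Q\in\cD_j$, it follows that
\[
w_j[d]=u_j\ \text{ on }U_0\times J,\qquad p_Q[d]=P_Q\ \text{ for }Q\in\cQ .
\]

\smallskip
(2) Given $R\in\cQ$, let $A_0$ be the principal part of $A$ frozen at $z_R$. Then
\[
L_0u=f-AP_R-(A-A_0)(u-P_R)+A_0P_R,\qquad A_0P_R\in\mathcal P_K .
\]
Thus $\osc_R^KL_0u\le\osc_R^Kf+(\sT d)_R+c\eta e_R$. For $Q\subset R$ with $\ell_Q=\theta\ell_R$, Lemma~\ref{decay} gives
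\[
e_Q\le\bigl(c\theta^K+c(\theta)\eta\bigr)e_R+c(\theta)\bigl(\osc_R^Kf+(\sT d)_R\bigr).
\]
We fix a dyadic $\theta\le1/4$ with $c\theta^K\le\theta^{K_0}/2$. For large $j_0$ the factor of $e_R$ is then at most $\theta^{K_0}$. We iterate along the ancestors of $Q\in\cQ$ and use \eqref{child} for the boundedly many generations left over at the top. This gives \eqref{hyp}, with $c_0$ independent of $j_0$ and
\[
g:=c\,\sG\bigl((\osc_R^Kf)_{R\in\cQ}+d_{=j_0}\bigr).
\]

Now we fix $j_0$ according to Proposition~\ref{key}. By \eqref{osc},
\[
\|d\|\le c\|g\|\le c\bigl(\|f\|_{(s)}+\|u\|_{W(U\times J)}\bigr).
\]
By (F1), $w:=w_\infty[d]$ satisfies the asserted estimate. Finally,
\[
\|u-u_j\|_{L_1(U_0\times J)}\le c\sum_{Q\in\cQ_j}|Q|\,\ell_Q^re_Q\le c2^{-jr}\|d\|\to0,
\]
so $u=w$ on $U_0\times J$.
\end{proof}

\section{Localization}\label{sL}

We define $\mathbb L$ and $\mathbb W$ in the same way as $\F^s(V\times J)$, with $L_\rho(\Omega)$ and $W(\Omega)$ in place of $\F^s$, and set $\mathbb W_0:=\{u\in\mathbb W:u(0)=0\}$. By \eqref{osc} and (F3),
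\begin{equation}\label{emb}
\F^s(V\times J)\hookrightarrow\mathbb L,\qquad\F^{s+r}(V\times J)\hookrightarrow\mathbb W .
\end{equation}
The next lemma is proved by the usual parametrix construction (cf.\ \cite[Sections 10 and~11]{A17}). It is valid for every $\rho\in(1,\infty)$.

\begin{lem}\label{weak}
Let $\cA$ be uniformly normally elliptic and $\omega$-regular for some modulus $\omega$. Then $\pl_t+\cA$ is an isomorphism from $\mathbb W_0$ onto $\mathbb L$.
\end{lem}

\begin{proof}
Extend the leading coefficients of $\kappa_*\cA$ from $U$ to $\R^m$ by the nearest point projection onto $\overline U$, and the others by zero. Let $L_\kappa$ be the resulting parabolic operator. By (P1),
\[
\mathcal Sf:=\sum_\kappa\pi_\kappa\kappa^*L_\kappa^{-1}\kappa_*(\pi_\kappa f)
\]
defines a bounded map from $\mathbb L$ into $\mathbb W_0$. We have
\begin{align*}
(\pl_t+\cA)\mathcal Sf&=f+\sum_\kappa[\cA,\pi_\kappa]\kappa^*L_\kappa^{-1}\kappa_*(\pi_\kappa f),\\
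\mathcal S(\pl_t+\cA)u&=u-\sum_\kappa\pi_\kappa\kappa^*L_\kappa^{-1}\kappa_*\bigl([\cA,\pi_\kappa]u\bigr).
\end{align*}

We insert the weight $e^{-\lambda t}$, $\lambda\ge1$, into all $L_\rho$-norms. The bound for $L_\kappa^{-1}$ is independent of $\lambda$, because it holds on each interval $[0,T]\subset J$ and $e^{-\lambda\rho t}$ is a positive superposition of the functions $1_{[0,T]}$. If $v(0)=0$, then $\|e^{-\lambda t}v\|_\rho\le\lambda^{-1}\|e^{-\lambda t}\pl_tv\|_\rho$. Interpolation in $x$ gives
\[
\|e^{-\lambda t}\pl^\alpha v\|_\rho\le c\lambda^{-1/r}\sum_{|\nu|\le r}\|e^{-\lambda t}\pl^\nu v\|_\rho,\qquad|\alpha|<r .
\]
The commutators have order less than $r$ and uniformly bounded coefficients. So both error terms have norm at most $1/2$ for large $\lambda$, and the claim follows.
\end{proof}

\section{A Cantor Set Construction}\label{sC}

As in the examples of D.~Gilbarg and J.~Serrin \cite{GS} and those in \cite{EM,JMV}, we prescribe the solution and compute the coefficient from it. Our solution is singular on a Cantor set, whose size is adjusted so that the coefficient is a multiplier. We put $A_0:=(-\Delta)^{r/2}$ and $L_0:=\pl_t+A_0$.

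\begin{pro}\label{cantor}
Suppose neither {\rm(D)} nor {\rm(E)} holds. Then there are real functions $b$ and $u$ with compact support in $U_0\times(0,1)$ such that:
\begin{itemize}
\item[\rm(i)] $|b|\le1/2$, $|b(z)-b(z')|\le\omega(|z-z'|)$, and $b$ is a multiplier of $\F^s$;
\item[\rm(ii)] $u\in W(\Omega)\setminus\F^{s+r}$, and $\pl_tu+(1+b)A_0u$ is smooth.
\end{itemize}
\end{pro}

\begin{proof}
(1) We have $q<\infty$ and $sq\le N$, with strict inequality if $q=1$. Fix a dyadic box $Q_0$ with $2Q_0\subset U_0\times(0,1)$ and a large integer $L$. Put $\ell_i:=2^{-iL}\ell_{Q_0}$ and $\omega_i:=\omega(\ell_i)$, so that $\sum\omega_i=\infty$.

Let $\mu_i:=\max_{k\le i}2^{k-i}\omega_k$. Set $\epsilon_i:=\mu_i$ if $\mu_i=\omega_i$, and $\epsilon_i:=0$ otherwise. Since $\mu_{i+1}=\max\{\mu_i/2,\omega_{i+1}\}$,
\[
\mu_i/2\le\mu_{i+1}\le\mu_i,\qquad\sum_{k\le i}\mu_k\le2\sum_{k\le i}\epsilon_k .
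\]
In particular, $\sum\epsilon_i=\infty$. With a large $S_0\ge\omega_0$ we define
\[
S_i:=S_0+\sum_{k<i}\epsilon_k,\qquad\lambda_i:=\epsilon_i/S_i,\qquad
w_i:=\begin{cases}\mu_i^{1-q},&q>1,\\1/S_i,&q=1.\end{cases}
\]
Then $S_i\le S_{i+1}\le2S_i$, and
\begin{equation}\label{div}
\sum_i\epsilon_i^qw_i=\infty .
\end{equation}

We also have the Hardy inequality
\begin{equation}\label{hardy}
\sum_i\lambda_i^qw_i\Bigl(\sum_{k\le i}\xi_k\Bigr)^q\le c\sum_kw_k\xi_k^q,\qquad\xi_k\ge0 .
\end{equation}
For $q=1$ it follows from $\sum_{i\ge k}\epsilon_iS_i^{-2}\le c/S_k$. For $q>1$, by B.~Muckenhoupt's criterion \cite{Mu}, it holds provided
\[
\sup_n\Bigl(\sum_{i\ge n}\lambda_i^qw_i\Bigr)\Bigl(\sum_{k\le n}w_k^{-1/(q-1)}\Bigr)^{q-1}<\infty .
\]
Here the first factor is $\sum_{i\ge n}\epsilon_iS_i^{-q}\le cS_n^{1-q}$, and the second is $(\sum_{k\le n}\mu_k)^{q-1}\le cS_n^{q-1}$.

\smallskip
(2) Put $n_i^*:=w_i\ell_i^{sq-N}$. The ratio $n_{i+1}^*/n_i^*$ lies in $2^{L(N-sq)}[1,2^{q-1}]$ if $q>1$, and in $2^{L(N-s)}[\frac12,1]$ if $q=1$. So we can take $L\ge2$, depending only on $m,r,s,q$, such that it lies in $[1,2^{LN-m-2}]$. Let $n_i$ be the largest power of $2$ not exceeding $n_i^*/n_0^*$. Then $n_{i+1}/n_i$ is an integer between $1$ and $2^{LN-m-1}$.

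The closure of $\frac12Q$ contains $2^{LN-m-1}$ boxes of generation $j_Q+L$. Starting with $\cC_0:=\{Q_0\}$, we form $\cC_{i+1}$ by selecting $n_{i+1}/n_i$ of these in each $Q\in\cC_i$. Then $\cC_i$ has $n_i$ members, and the shells $Q\setminus\frac12Q$, $Q\in\cC:=\bigcup\cC_i$, have disjoint interiors. By (F2), a sequence $\psi$ supported on $\cC$ satisfies
\begin{equation}\label{sparse}
\|\psi\|^q\simeq\sum_{Q\in\cC}\ell_Q^{N-sq}|\psi_Q|^q\simeq\sum_i\frac{w_i}{n_i}\sum_{Q\in\cC_i}|\psi_Q|^q ,
\end{equation}
where $\simeq$ means equivalence up to constant factors.

\smallskip
(3) The polynomial $P:=(-1)^{r/2}x_1^r/r!-t$ satisfies $A_0P=1$ and $L_0P=0$. Choose $\Psi\in C_c^\infty((-\frac12,\frac12)^{m+1})$ equal to $P$ near $[-\frac14,\frac14]^{m+1}$, and $\Psi^0\in C_c^\infty(2Q_0)$ equal to $P$ on $Q_0$. With $z_Q=(x_Q,t_Q)$ we set
\[
\Psi_Q(x,t):=\ell_Q^r\Psi\bigl((x-x_Q)/\ell_Q,(t-t_Q)/\ell_Q^r\bigr),\qquad
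\mathsf b_Q:=-\frac{L_0\Psi_Q}{1+\lambda_iA_0\Psi_Q}
\]
for $Q\in\cC_i$. We write $\lambda_Q:=\lambda_i$ and define
\[
u:=S_0\Psi^0+\sum_i\epsilon_i\sum_{Q\in\cC_i}\Psi_Q,\qquad b:=\sum_{Q\in\cC}\lambda_Q\mathsf b_Q .
\]

If $S_0$ is large, then $\mathsf b_Q$ is a bounded multiple of an atom and is supported in the interior of the shell of $Q$. Since these supports are disjoint and $\omega$ is concave,
\[
|b(z)-b(z')|\le\frac c{S_0}\sup_i\omega(\ell_i)\min\{1,|z-z'|/\ell_i\}\le\frac c{S_0}\,\omega(|z-z'|),
\]
and $|b|\le c\omega_0/S_0$. This gives the two bounds in (i).

The union of $\cC_i$ has measure at most $2^{-i(m+1)}$. Hence the series for $u$ converges in $W(\Omega)$, and the shells cover $Q_0$ up to a null set. On the shell of $Q\in\cC_i$,
\[
A_0u=S_i+\epsilon_iA_0\Psi_Q,\qquad L_0u=\epsilon_iL_0\Psi_Q=-bA_0u .
\]
Therefore $\pl_tu+(1+b)A_0u=S_0L_0\Psi^0$, which is smooth.

On this shell, $A_0\Psi_Q$ equals $1$ near the inner and $0$ near the outer boundary, so it is not a polynomial. By scaling, $\osc_Q^{K_0}A_0u\ge\epsilon_i/c$. Now \eqref{sparse}, \eqref{div}, and \eqref{osc} show that $A_0u\notin\F^s$. This proves (ii).

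\smallskip
(4) Let $v=\sum\phi_R\sa_R\in\F^s$. Then
\[
bv=\sum_R\phi_R\sa_R\sum_{Q\in\cC,\ j_Q<j_R}\lambda_Q\mathsf b_Q
+\sum_{Q\in\cC}\lambda_Q\mathsf b_Q\sum_{j_R\le j_Q}\phi_R\sa_R .
\]
As the $\mathsf b_Q$ have disjoint supports, the first sum is an atomic decomposition with coefficients $c\phi_R$. The second is one with coefficients $c\lambda_Qy_Q$, where $y_Q:=\sum_{l\le j_Q}\bar\phi_{Q^l}$.

For $Q\in\cC_i$ let $y'_Q$ be the part of this sum with $l>j_Q-L$ if $i\ge1$, and the whole sum if $i=0$. Then $y_Q$ is the sum of the $y'_R$ over all $R\in\cC$ containing $Q$. On $Q$ we have $\ell_Q^{-s}y'_Q\le c\sup_l2^{ls}\bar\phi_l$. Let $\xi_k^q$ be the mean of $(y'_Q)^q$ over $\cC_k$. Integration over the disjoint shells gives $\sum_kw_k\xi_k^q\le c\|\bar\phi\|^q\le c\|\phi\|^q$.

All members of $\cC_k$ have the same number of descendants in $\cC_i$. So Minkowski's inequality yields
\[
\Bigl(\frac1{n_i}\sum_{Q\in\cC_i}y_Q^q\Bigr)^{1/q}\le\sum_{k\le i}\xi_k .
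\]
By \eqref{sparse} and \eqref{hardy}, $\|(\lambda_Qy_Q)_{Q\in\cC}\|\le c\|\phi\|$. Thus $\|bv\|_{(s)}\le c\|v\|_{(s)}$ by (F1).
\end{proof}

\section{Proof of the Main Theorems}\label{sT}

\begin{proof}[Proof of Theorem~\ref{T1}]
(1) Let $\cA$ be uniformly normally elliptic and map $\F^{s+r}(V\times J)$ into $\F^s(V\times J)$. By \eqref{emb} and the closed graph theorem, it is bounded between these spaces. By (F4), the operators $\kappa_*\cA$ satisfy the assumptions of Section~\ref{sB} uniformly in $\kappa$. Since $\gamma$ is a retraction, it suffices to treat zero initial values.

Consider cases (B) and (H), and let $f\in\F^s(V\times J)$. Lemma~\ref{weak} provides a unique solution $u\in\mathbb W_0$. Take $\chi\in C_c^\infty(X)$ with $\chi=1$ on $U$. Theorem~\ref{local} gives
\[
\|\kappa_*(\pi_\kappa u)\|_{(s+r)}\le c\bigl(\|\chi\kappa_*f\|_{(s)}+\|\kappa_*u\|_{W(U\times J)}\bigr).
\]
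Taking $\ell_q$-norms, we get $\|u\|_{\F^{s+r}(V\times J)}\le c\|f\|_{\F^s(V\times J)}$. Uniqueness follows from \eqref{emb}. This proves \eqref{MR}.

\smallskip
(2) In case (b), put $\cA_\theta:=(1-\theta)\cA+\theta(\nabla^*\nabla)^{r/2}$ for $0\le\theta\le1$. Since $\nabla^*\nabla$ has a positive scalar symbol, these operators are normally elliptic uniformly in $\theta$. The assumptions of Section~\ref{sB} involve only smooth test functions, so they hold for the $B_{\infty,\infty}$-norms, uniformly in $\theta$. Step (1) thus gives a uniform a priori estimate for $\pl_t+\cA_\theta$ on $\{u\in b_\infty^{(s+r)/\vec r}:u(0)=0\}$.

For $\theta=1$, step (1) also applies with $s+1$ in place of $s$. Hence the range of $\pl_t+\cA_1$ is dense in $b_\infty^{s/\vec r}$, and therefore equal to this space. The method of continuity now gives \eqref{MR}.

\smallskip
(3) Conversely, assume \eqref{MR}. Then $\cA$ is bounded, since $\pl_t$ is. To prove ellipticity we work in a chart and write $A:=\kappa_*\cA$. By \eqref{coef}, $\psi a_\alpha\in\F^s\cap L_\infty$ for $\psi\in C_c^\infty(U\times J)$. Fix $z_0=(x_0,t_0)\in U_0\times J$ and a unit vector $\xi$. Put $\mathfrak a:=\sum_{|\alpha|=r}a_\alpha(i\xi)^\alpha$, and let $\mu$ be an eigenvalue of $\mathfrak a(z_0)$ with unit eigenvector $v$.

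Let $|\zeta|\le|\mu|$, and suppose that
\[
\text{either}\quad\re\zeta=0,\ t_0>0,\qquad\text{or}\quad\re\zeta>0,\ t_0=1,\ s\ge r/q .
\]
We claim that $|\zeta+\mu|\ge1/c$, with $c$ independent of $\kappa$, $z_0$, and $\xi$.

Given $\delta>0$, choose $\chi,\chi_1\in C_c^\infty(U\times(0,1],[0,1])$ such that $\chi(z_0)=1$, $\chi_1\chi=\chi$, and $b:=\chi_1(\zeta+\mathfrak a)v$ satisfies $\|b\|_\infty\le|\zeta+\mu|+\delta$. We set
\[
e_\lambda:=\exp\bigl(i\lambda\xi\cdot x+\lambda^r\zeta(t-1)\bigr),\qquad n_\lambda:=\lambda^s\|\chi e_\lambda\|_q ,
\]
and let $\lambda\to\infty$. Then $n_\lambda$ has the exact order $\lambda^s$ in the first case and $\lambda^{s-r/q}$ in the second. By \eqref{int}, for $\psi\in C_c^\infty(\Omega)$ and large $\lambda$,
\begin{equation}\label{packet}
\|\psi e_\lambda\|_{(s)}\le c\lambda^s\|\psi e_\lambda\|_q+o(n_\lambda)=O(n_\lambda),\qquad
\lambda^rn_\lambda\le c\|\chi e_\lambda\|_{(s+r)} .
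\end{equation}

The function $(\pl_t+A)(\chi e_\lambda v)-\lambda^rb\chi e_\lambda$ is a finite sum of terms $\lambda^kb'\psi e_\lambda$ with $k<r$ and $b'\in\F^s\cap L_\infty$. By \eqref{prod}, its norm is $o(\lambda^rn_\lambda)$. Furthermore,
\[
\|b\chi e_\lambda\|_{(s)}\le c\|b\|_\infty n_\lambda+o(n_\lambda).
\]
If $n_\lambda\to\infty$, this follows from \eqref{prod} and \eqref{packet}. Otherwise $s=r/q$, so $q<\infty$. By mollifying an extension, we then split the continuous function $b$ into a smooth part and a remainder which is arbitrarily small in $\F^s\cap L_\infty$. We apply \eqref{packet} to the former and \eqref{prod} to the latter.

Since $\chi e_\lambda v$ vanishes at $t=0$, \eqref{MR} now gives $1\le c(|\zeta+\mu|+\delta)$. This proves the claim.

The choice $\zeta=-i\operatorname{Im}\mu$ shows that $|\re\mu|\ge1/c$. By continuity this extends to $t_0=0$, and the number of eigenvalues of $\mathfrak a(x_0,t)$ in the left half-plane is independent of $t$. It remains to show that this number is zero. If $s\ge r/q$, an eigenvalue with $\re\mu<0$ at $t_0=1$ is excluded by the choice $\zeta=-\mu$.

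\smallskip
(4) Let $s<r/q$, and suppose $\re\mu<0$ at $t_0=0$. For $0<s'<r/q$ and $\lambda\ge1$ we have
\begin{equation}\label{layer}
\int_0^1|e^{\lambda^r\mu t}|\,\|f(t)\|_q\,dt\le c\lambda^{-s'-r+r/q}\|f\|_{(s')} .
\end{equation}
Indeed, by H\"older's inequality in $t$, generation $l$ of an atomic decomposition contributes at most $c\lambda^{-r}2^{-ls'}\min\{\lambda,2^l\}^{r/q}\|f\|_{(s')}$.

Now let $v$ be a unit vector with $\mathfrak a(z_0)^*v=\bar\mu v$. Put $\chi(x):=\chi_0((x-x_0)/\delta)$, where $\chi_0\ne0$ is a real test function on $X$ and $\delta$ is small. Let $u$ be the local representation of the solution with right-hand side $0$ and initial value $\kappa^*(\chi e^{i\lambda\xi\cdot x}v)$. For large $\lambda$, this solution has norm at most $c\lambda^{s+r-r/q}\|\chi\|_q$ in $\F^{s+r}(V\times J)$. We set
\[
y(t):=\int\bigl(u(x,t)\,|\,v\bigr)\chi(x)e^{-i\lambda\xi\cdot x}\,dx .
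\]
Then $y(0)=\|\chi\|_2^2$. Freezing the principal part at $z_0$ and commuting it with $\chi$, we obtain
\[
|y'+\lambda^r\mu y|\le c\,\omega(\delta+t^{1/r})\|\chi\|_{q'}\sum_{|\alpha|=r}\|\pl^\alpha u(t)\|_{L_q(U)}
+c(\delta)\sum_{|\alpha|<r}\|\pl^\alpha u(t)\|_{L_q(U)} .
\]

We integrate $(e^{\lambda^r\mu t}y)'$ over $J$. The boundary term at $t=1$ and the integral over $t>\delta^r$ tend to zero exponentially as $\lambda\to\infty$. For the rest we use \eqref{layer}, with $s'=s$ if $|\alpha|=r$ and with $s<s'<\min\{s+1,r/q\}$ otherwise. In the limit,
\[
\|\chi\|_2^2\le c\,\omega(2\delta)\|\chi\|_q\|\chi\|_{q'}\le c\,\omega(2\delta)\|\chi\|_2^2 .
\]
This is false for small $\delta$. Hence $\cA$ is uniformly normally elliptic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $b$ and $u$ from Proposition~\ref{cantor}, a chart $\kappa$, and $\chi\in C_c^\infty(U,[0,1])$ with $\chi=1$ on $U_0$. The operator
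\[
\cA:=\kappa^*\bigl(\chi(1+b)(-\Delta)^{r/2}\bigr)+(1-\kappa^*\chi)(\nabla^*\nabla)^{r/2}
\]
has the stated properties. Let $0\ne e\in E$. Then $f:=(\pl_t+\cA)\kappa^*(ue)$ is smooth with compact support in $M\times(0,1)$. By Lemma~\ref{weak} and \eqref{emb}, any solution in $\F^{s+r}(V\times J)$ with zero initial value would equal $\kappa^*(ue)$. But this section does not belong to $\F^{s+r}(V\times J)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The components of the $a_j$ and the $a_\alpha^\kappa$ determine each other by linear relations whose coefficients are bounded in every $C^k$, uniformly in $\kappa$. If all $a_j$ lie in $\F^s_{\rm unif}$, then (F3) shows that $\cA$ is $\omega$-regular with a H\"older modulus and maps $\F^{s+r}(V\times J)$ into $\F^s(V\times J)$; in case (b) one also uses density. By Theorem~\ref{T1}, it remains to show that \eqref{MR} implies $a_j\in\F^s_{\rm unif}$.

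If \eqref{MR} holds, then $\cA$ is bounded. Take $\chi\in C_c^\infty(X)$ with $\chi=1$ on $U$. For $e\in E$ and $|\alpha'|\le r$, the sections $\kappa^*(\chi x^{\alpha'}e)$ are bounded in $\F^{s+r}(V\times J)$, uniformly in $\kappa$. Applying $\cA$ to them and using \eqref{coef}, we obtain the claim in cases (B) and (H).

In case (b) we split $\mathfrak K$ into finitely many subfamilies with pairwise disjoint patches. The sum of the sections $\kappa^*(\chi x^{\alpha'}e)$ over one subfamily lies in $b_\infty^{(s+r)/\vec r}(V\times J)$, so its image under $\cA$ lies in $b_\infty^{s/\vec r}(V\times J)$. By \eqref{coef}, the sum of the $\pi_\kappa^2a_j$ over this subfamily is of class $b_\infty^{s/\vec r}$. Adding these finitely many sums completes the proof.
\end{proof}

\end{document}
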